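# The representer theorem for vector-valued reproducing kernel Banach spaces from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the representer theorem of Zhang and Zhang directly from the definitions. The proof covers real and complex scalars, output spaces of any dimension, and arbitrary losses. Earlier arguments, at this generality, rest on the Hahn–Banach theorem and on the reflexivity of uniformly convex spaces. We replace both by one elementary inequality. The only other ingredients are two short lemmas, which also construct the kernel.

## 1. The theorem

Scalars are real or complex. A Banach space $V$ is *uniform* if it has the following two properties.

**(C) Uniform convexity.** For every $\varepsilon>0$ there is $\delta>0$ such that unit vectors with $\|u-v\|\ge\varepsilon$ satisfy $\|u+v\|\le 2-\delta$.

**(F) Uniform Fréchet differentiability.** The limit
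$$D_u(h)=\lim_{t\in\mathbb R,\ t\to0}\frac{\|u+th\|-1}{t}$$
exists uniformly over unit vectors $u,h$.

The *dual element* of $v\in V$ is the unique $v^*\in V^*$ with
$$\|v^*\|=\|v\|,\qquad v^*(v)=\|v\|^2. \tag{1}$$
In the semi-inner-product notation of [12], $[u,v]=v^*(u)$.

Let $\Lambda$ be a uniform Banach space. A *$\Lambda$-valued reproducing kernel Banach space* (RKBS) on a set $X$ is a uniform Banach space $\mathcal B$ of functions $X\to\Lambda$ whose evaluations $\delta_x:f\mapsto f(x)$ are bounded. Its kernel $K$ is determined by $K(x,\cdot)\xi\in\mathcal B$ and
$$(K(x,\cdot)\xi)^*(f)=\xi^*(f(x))\qquad(f\in\mathcal B,\ x\in X,\ \xi\in\Lambda). \tag{2}$$
Section 3 proves that dual elements and the kernel exist and are unique.

Fix $x_1,\dots,x_m\in X$, a number $\lambda>0$, and arbitrary functions $Q:\Lambda^m\to[0,\infty)$ and $\Psi:[0,\infty)\to[0,\infty)$. Put
$$E(f)=Q(f(x_1),\dots,f(x_m))+\lambda\Psi(\|f\|),$$
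$$S_{\mathbf x}=\overline{\operatorname{span}}\,\{(K(x_j,\cdot)\xi)^*:1\le j\le m,\ \xi\in\Lambda\}\subseteq\mathcal B^*,$$
where the closure is taken in norm.

**Theorem** (Zhang and Zhang [12, Theorem 5.7]). *Suppose that $E$ has a minimizer on $\mathcal B$.*

1. *If $\Psi$ is nondecreasing, some minimizer $f$ satisfies $f^*\in S_{\mathbf x}$.*
2. *If $\Psi$ is strictly increasing, every minimizer $f$ satisfies $f^*\in S_{\mathbf x}$.*

## 2. Earlier proofs and what is new

The shortest proofs I know follow one of two routes.

**The annihilator route.** Zhang and Zhang [12] obtain a minimum-norm interpolant $g$ from the nearest-point theorem. Giles's orthogonality criterion [4] gives $g^*\in({}^\perp S_{\mathbf x})^\perp$. They finish with the formula $({}^\perp S)^\perp=S$ for norm-closed subspaces $S\subseteq\mathcal B^*$. This formula uses both Hahn–Banach and reflexivity. Schöpfer, Louis and Schuster [9, Lemma 2.10] had the corresponding result for operator equations. Schlegel [8], for finitely many functionals, reaches the annihilator through the Beurling–Livingston theorem [1].

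**The extension route.** Unser [11], following de Boor [2], regards the data as a functional on the span $S$ of finitely many measurements. He extends it by Hahn–Banach and pairs the extension with a point of $S$ where the functional attains its norm. This adapts to the present theorem, where $S_{\mathbf x}$ may be infinite-dimensional. The extension lies in $\mathcal B^{**}$, and reflexivity brings it back to $\mathcal B$.

Representer theorems for learning in Banach spaces go back to Micchelli and Pontil [7]. Treatments using subdifferentials include [3] and [13]. The recent framework of [5] again uses Hahn–Banach.

**What is new.** The contribution is a proof in which inequality (3) below does the work of both Hahn–Banach and reflexivity.

| Proof | Ingredients, including those that construct the kernel |
|---|---|
| Annihilator route | Giles's representation theorem, nearest-point theorem, orthogonality criterion, Hahn–Banach, reflexivity |
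| Extension route | Giles's representation theorem, norm attainment on $S$, Hahn–Banach, reflexivity |
| This paper | Lemmas 1 and 2, the derivative in (F), inequality (3) |

The older proofs are also short once their ingredients are granted. The simplification is that the substantial ingredients disappear, so the whole argument can be written out from the definitions. It uses no extension or separation theorem, weak topology, compactness, annihilator or subdifferential.

The individual devices are classical. Lemma 1 is standard. Lemma 2, and the idea of studying a norm through the maximizers of nearby functionals, go back to Šmulian [10]. Maximizing the data functional over $S$ is taken from the extension route. Arguments from uniform convexity also appear in constructive work on reflexivity [6]. To my knowledge, the resulting proof of the representer theorem is new. No cited result is used in it.

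## 3. Two lemmas and the kernel

Multiplying by scalars of modulus one shows that every bounded linear functional satisfies $\|\varphi\|=\sup_{\|v\|=1}\operatorname{Re}\varphi(v)$.

**Lemma 1.** *Let $V$ be a uniformly convex Banach space and let $0\ne\varphi\in V^*$. There is exactly one unit vector $p$ with $\varphi(p)=\|\varphi\|$. Every sequence of unit vectors with $\operatorname{Re}\varphi(v_n)\to\|\varphi\|$ converges to $p$.*

We call $p$ the *peak* of $\varphi$.

*Proof.* Such sequences exist. Each is Cauchy by (C), since
$$\|v_n+v_k\|\ge\operatorname{Re}\varphi(v_n+v_k)/\|\varphi\|\to2\qquad(n,k\to\infty).$$
Interlacing two of them shows that they all have the same limit $p$. This is a unit vector with $\operatorname{Re}\varphi(p)=\|\varphi\|$, and hence $\varphi(p)=\|\varphi\|$. Constant sequences give uniqueness. ∎

**Lemma 2.** *If $V$ satisfies (F), then $V^*$ is uniformly convex.*

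*Proof.* Fix $\varepsilon>0$. Subtracting the quotients in (F) at $t$ and $-t$, we find $t>0$ such that $\|u+th\|+\|u-th\|\le2+t\varepsilon/2$ for all unit $u,h$. For unit $\mu,\nu\in V^*$,
$$\operatorname{Re}(\mu+\nu)(u)+t\operatorname{Re}(\mu-\nu)(h)=\operatorname{Re}\mu(u+th)+\operatorname{Re}\nu(u-th)\le2+t\varepsilon/2.$$
Take suprema over $u$ and $h$. If $\|\mu-\nu\|\ge\varepsilon$, we get $\|\mu+\nu\|\le2-t\varepsilon/2$. ∎

The rest of this section checks that the objects in the theorem are well defined.

**Dual elements.** Let $V$ be uniform and let $u$ be a unit vector. The map $D_u$ is subadditive because the norm is convex, and real-homogeneous because the limit is two-sided. It is therefore real-linear. Also $|D_u(h)|\le\|h\|$ and $D_u(u)=1$. So (1) holds with $u^*=D_u$ in the real case and with $u^*(h)=D_u(h)-iD_u(ih)$ in the complex case.

Two unit functionals that equal $1$ at $u$ have a sum of norm $2$, so they coincide by Lemma 2. General vectors are handled by scaling: $(ru)^*=ru^*$ for $r\ge0$.

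**The kernel.** For $\varphi\ne0$, condition (1) says that $v^*=\varphi$ exactly when $v$ is $\|\varphi\|$ times the peak of $\varphi$. Thus $v\mapsto v^*$ is a bijection $V\to V^*$, which is Giles's representation theorem. In particular, there is a unique $K(x,\cdot)\xi\in\mathcal B$ whose dual element is $\xi^*\circ\delta_x$. This is (2).

## 4. The proof

**Proposition.** *Let $\mathcal B$ be a uniform Banach space, $S$ a closed subspace of $\mathcal B^*$, and $\varphi$ a bounded linear functional on $S$. There is $g\in\mathcal B$ such that*

- **(a)** $g^*\in S$ *and* $\|g\|=\|\varphi\|$;
- **(b)** $\nu(g)=\varphi(\nu)$ *for all* $\nu\in S$;
- **(c)** *every other vector satisfying* (b) *has strictly larger norm.*

*Proof.* If $\varphi=0$, take $g=0$. Otherwise scale so that $\|\varphi\|=1$. By Lemma 2, $S$ is a uniformly convex Banach space. **Let $\mu\in S$ be the peak of $\varphi$, and let $g\in\mathcal B$ be the peak of $\mu$.**

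(a) We have $\|\mu\|=\|g\|=\mu(g)=1$, so $g^*=\mu\in S$.

(b) Fix $\nu\in S$. For small $t>0$ the functional $\mu+t\nu$ is nonzero. Let $g_t$ be its peak. Then
$$1+t\operatorname{Re}\varphi(\nu)=\operatorname{Re}\varphi(\mu+t\nu)\le\|\mu+t\nu\|=\operatorname{Re}\mu(g_t)+t\operatorname{Re}\nu(g_t).$$
Rearranging, and using $\operatorname{Re}\mu(g_t)\le1$, we obtain
$$\boxed{\,0\le1-\operatorname{Re}\mu(g_t)\le t\operatorname{Re}\bigl(\nu(g_t)-\varphi(\nu)\bigr).\,} \tag{3}$$

We use this inequality twice. Its right side is at most $2t\|\nu\|$, so $\operatorname{Re}\mu(g_t)\to1$ as $t\downarrow0$, and Lemma 1 gives $g_t\to g$. Its right side is also nonnegative, so $\operatorname{Re}\nu(g_t)\ge\operatorname{Re}\varphi(\nu)$. In the limit,
$$\operatorname{Re}\nu(g)\ge\operatorname{Re}\varphi(\nu).$$
Applying this also to $-\nu$, and to $\pm i\nu$ in the complex case, gives $\nu(g)=\varphi(\nu)$.

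(c) If $f$ satisfies (b), then $\mu(f)=\varphi(\mu)=1$, so $\|f\|\ge1$. If $\|f\|=1$, then $f$ is the peak of $\mu$, that is, $f=g$. ∎

**Proof of the Theorem.** Let $f$ minimize $E$. Apply the Proposition with $S=S_{\mathbf x}$ and $\varphi(\nu)=\nu(f)$. It gives $g$ with $g^*\in S_{\mathbf x}$. By (b) and (2),
$$\xi^*\bigl(g(x_j)-f(x_j)\bigr)=0\qquad(\xi\in\Lambda,\ 1\le j\le m).$$
Taking $\xi=g(x_j)-f(x_j)$ shows that $g(x_j)=f(x_j)$. Hence $f$ and $g$ have the same loss $Q$. By (c), either $g=f$ or $\|g\|<\|f\|$.

If $\Psi$ is nondecreasing, then $E(g)\le E(f)$, so $g$ is a minimizer of the required form. If $\Psi$ is strictly increasing, then $g\ne f$ would give $E(g)<E(f)$. So $f=g$ and $f^*\in S_{\mathbf x}$. ∎

## 5. Consequences

Nothing in this section is needed for the proof above.

**Minimum-norm interpolation.** The interpolation lemma [12, Lemma 5.6] also follows in full. Suppose that some $f\in\mathcal B$ interpolates given data at $x_1,\dots,x_m$, and construct $g$ from $f$ as above. By (2), linearity and continuity, the interpolants are exactly the vectors satisfying (b). So $g$ is the unique interpolant of least norm, and $g^*\in S_{\mathbf x}$. Conversely, if an interpolant $h$ has $h^*\in S_{\mathbf x}$, then
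$$\|h\|^2=h^*(h)=h^*(g)\le\|h\|\,\|g\|.$$
Thus $\|h\|\le\|g\|$, and $h=g$ by (c).

**Finite expansions.** Suppose $\dim\Lambda<\infty$. The functionals $\sum_j\theta_j\circ\delta_{x_j}$ with $\theta_j\in\Lambda^*$ form a finite-dimensional space. It is closed, so it equals $S_{\mathbf x}$. Writing $\theta_j=\eta_j^*$ turns the conclusion of the theorem into
$$f^*=\sum_{j=1}^m(K(x_j,\cdot)\eta_j)^*,\qquad\eta_j\in\Lambda.$$

**The earlier prerequisites become corollaries.** With $S=\mathcal B^*$, part (b) says that every element of $\mathcal B^{**}$ is evaluation at a vector of $\mathcal B$. So uniform spaces are reflexive. For general $S$, parts (a) and (b) say that evaluation at $g$ is a norm-preserving extension of $\varphi$ to $\mathcal B^*$. This is the instance of Hahn–Banach that the extension route uses.
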